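\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\def\div{\mathop{\mathrm{div}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries\Large Unique continuation for the $p$-Laplace equation\\ in the plane under V\'azquez's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1<p<\infty$ we find the exact growth condition under which the possibly sign-changing solutions of $\Delta_pu+f(u)=0$ in a planar domain have the unique continuation property. Let $\beta$ be nondecreasing, with $\beta(s)/s^{p-1}$ nonincreasing. Unique continuation holds for all continuous $f$ with $|f(s)|\leq\beta(|s|)$ if and only if $\int_0(s\beta(s))^{-1/p}ds=\infty$, which is V\'azquez's condition for the strong maximum principle. If the source may also depend on $x$, the threshold is different: the necessary and sufficient condition becomes $\int_0(s\beta(s)\log|\log s|)^{-1/p}ds=\infty$. In both cases a mild regularity assumption on $\beta$ gives strong unique continuation as well.
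\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain and $1<p<\infty$. We consider functions $u\in C^1(\Omega)$ which solve
\begin{equation}\label{eq:f}
-\Delta_pu=f(u),\qquad \Delta_pu=\div(|\nabla u|^{p-2}\nabla u),
\end{equation}
in the sense of distributions, with $f$ continuous. We ask how large $f$ may be near $0$ if no nontrivial solution is to vanish on an open set.

For $f=0$, unique continuation follows from the work of Manfredi~\cite{Manfredi}. Mercuri~\cite[Theorem A]{M1} proved its weak and strong forms for $1<p<2$ and $|f(s)|\leq C|s|^{p-1}$. In~\cite[Theorem I]{M2} he extended them to all $p>1$ and to sources bounded by $C(|u|^{p-1}+|\nabla u|^{p-1})$. As noted in~\cite{M1}, the exponent $p-1$ cannot be lowered. For \emph{nonnegative} solutions, however, the threshold is not a power. By V\'azquez~\cite{Vazquez}, the strong maximum principle for $\Delta_pu\leq\beta(u)$ holds exactly when
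\begin{equation}\label{V}
\int_0\frac{ds}{(s\beta(s))^{1/p}}=\infty .\tag{V}
\end{equation}
We show that in the plane the same condition governs solutions of arbitrary sign.

In~\cite{M1,M2} the source is removed from a Beltrami system by means of a Riccati equation, which uses the boundedness of $f(u)/|u|^{p-1}$. Under \eqref{V} this quotient is not even known to be integrable until unique continuation has been proved. We prove instead a three-disk inequality which involves the quotient only above a small level of $|u|$, and we iterate it. The sum of the radii in the iteration corresponds to the integral in \eqref{V}, so no logarithmic loss can be afforded. For general potentials such a loss is unavoidable: when $p=2$ it appears in the estimates of Logunov, Malinnikova, Nadirashvili and Nazarov~\cite{LMNN}, which Kukavica and Xu~\cite{KX} showed to be sharp. The proof must therefore use that $f$ does not depend on $x$.

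We do this by comparing $u$ with rapidly oscillating exact solutions $U$ of the same equation, and with their rotations. The comparison is made at points where the two gradients are parallel. What is compared is the classical $P$-function $|\nabla u|^p+\frac p{p-1}\int_0^uf$ (see Sperb~\cite{Sperb}), penalized by a small multiple of $|U-u|$. The penalized quantity obeys a strong maximum principle, although $f$ is only continuous. Comparison with a family of tangent solutions is an idea from surface theory; see G\'alvez and Mira~\cite{GM}. Maximizing a weighted gradient, and then recovering the function by integration along rays, is a device used for harmonic functions in~\cite{LMNN}.

\subsection{Unique continuation under V\'azquez's condition}

A \emph{gauge} is a continuous nondecreasing function $\beta$ on $[0,\infty)$, with $\beta(0)=0$, such that
\[
M(s)=\beta(s)/s^{p-1}\quad\mbox{is nonincreasing and at least }1 .
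\]
Only its behaviour near $0$ will matter. For small $s$ write $\beta(s)=s^{p-1}|\log s|^pH(\log|\log s|)$. We call $\beta$ \emph{regular} if
\begin{equation}\label{eq:regular}
H(\tau')\leq CH(\tau)\qquad\mbox{for all large $\tau$ and }\tau\leq\tau'\leq2\tau .
\end{equation}
The gauge $s^{p-1}$ is regular. So is every gauge which, near $0$, is the product of $s^{p-1}$, of $|\log s|^a$ with $a\leq p$, and of powers of higher iterated logarithms.

\begin{thmletter}[Unique continuation]\label{thm:A}
Let $1<p<\infty$, let $\beta$ be a gauge, let $f$ be continuous with $|f(s)|\leq C\beta(|s|)$ for $|s|\leq1$, and let $u$ solve \eqref{eq:f} in a domain $\Omega\subset\R^2$.
\begin{enumerate}
\item[(i)] If \eqref{V} holds and $u\not\equiv0$, then the zero set of $u$ has empty interior.
\item[(ii)] If in addition $\beta$ is regular, then for each $x_0\in\Omega$ there are $c,d>0$ such that
\begin{equation}\label{eq:finite}
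\int_{B_r(x_0)}|u|^p\,dx\geq c\,r^d\qquad\mbox{for all small }r .
\end{equation}
\item[(iii)] If \eqref{V} fails, then \eqref{eq:f} with $f(s)=-\beta(|s|)\operatorname{sgn}s$ has a nontrivial solution in $\R^2$ which vanishes on a half-plane.
\end{enumerate}
\end{thmletter}

Part (iii) is the classical dead core, included to show that (i) is optimal. No sign condition, symmetry or modulus of continuity is imposed on $f$. Parts (i) and (ii) apply, for example, to $-\Delta_pu=\pm|u|^{p-2}u\,|\log|u||^a$ for all $0\leq a\leq p$.

The three-disk inequality also makes the corollary on eigenfunctions in~\cite{M1} quantitative, with the power of $\lambda$ that Donnelly and Fefferman~\cite{DF} obtained for $p=2$. Throughout the paper,
\[
\|u\|_E=\sup_E\,(|u|+|\nabla u|).
\]

\begin{corollary*}
Let $-\Delta_pu=\lambda|u|^{p-2}u$ in $B_9$, with $\|u\|_{B_9}=1$ and $\|u\|_{B_1}\geq e^{-d}$. Then $\|u\|_{B_r}\geq r^{C(p)(1+d+|\lambda|^{1/p})}$ for $0<r\leq1/e$.
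\end{corollary*}

\subsection{The threshold for sources depending on $x$}

For the differential inequality, \eqref{V} has to be replaced by
\begin{equation}\label{Vs}
\int_0\frac{ds}{\big(s\beta(s)\log|\log s|\big)^{1/p}}=\infty .\tag{V$^*$}
\end{equation}

\begin{thmletter}[The differential inequality]\label{thm:B}
Let $1<p<\infty$ and let $\beta$ be a gauge. Let $u\in C^1(\Omega)$, with $\Omega\subset\R^2$ a domain, satisfy $\Delta_pu\in L^\infty_{\rm loc}(\Omega)$ and
\begin{equation}\label{eq:ineq}
|\Delta_pu|\leq C\big(\beta(|u|)+|\nabla u|^{p-1}\big)\qquad\mbox{a.e.\ on }\{|u|+|\nabla u|<1\}.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{Vs} holds and $u\not\equiv0$, then the zero set of $u$ has empty interior.
\item[(ii)] If in addition $\beta$ is regular, then \eqref{eq:finite} holds at every point of $\Omega$.
\item[(iii)] If \eqref{Vs} fails, there is a nonzero $u\in C_c^\infty(\R^2)$ with $|\Delta_pu|\leq\beta(|u|)$.
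\end{enumerate}
\end{thmletter}

The case $\beta(s)=s^{p-1}$ is~\cite[Theorem I(i),(ii)]{M2}. For
\[
\beta(s)=s^{p-1}|\log s|^p(\log|\log s|)^b\qquad\mbox{near }0,
\]
condition \eqref{V} reads $b\leq p$ and \eqref{Vs} reads $b\leq p-1$. Thus for $p-1<b\leq p$ unique continuation holds for every source $f(u)$ bounded by $\beta(|u|)$, and fails for a source $f(x,u)$ with the same bound.

\subsubsection*{Related questions}
\begin{enumerate}
\item[1)] Our arguments are planar. They do not address the question raised in~\cite{M1} about dimension three and higher.
\item[2)] Theorem~\ref{thm:A} is optimal among conditions on $|f|$ given by a gauge. For $p=2$, Soave and Weth~\cite{SW} and R\"uland~\cite{Ruland} treat larger sources with a favourable sign, such as $|u|^{q-1}u$ with $0<q<1$. We do not treat such sources here.
\end{enumerate}

\section{Regularity and other tools}\label{sec:tools}

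In Sections~\ref{sec:tools}--\ref{sec:ineq} constants depend only on $p$, unless indicated otherwise. We call a measurable matrix field $\mathsf a$, not necessarily symmetric, \emph{elliptic} if $|\mathsf a|\leq C$ and $\mathsf a\zeta\cdot\zeta\geq|\zeta|^2/C$. We use the following known results.

\begin{enumerate}
\item[(T1)] If $|v|\leq1$ and $|\Delta_pv|\leq1$ in $B_2$, then $\|v\|_{C^{1,\alpha}(B_1)}\leq C$ for some $\alpha=\alpha(p)\in(0,1)$~\cite{DiB,Tolk}. On $\{\nabla v\neq0\}$ the equation is locally uniformly elliptic, and difference quotients give $v\in W^{2,2}_{\rm loc}$ there.

\item[(T2)] Let $\div(\mathsf a\nabla h+E)=0$ in $B_2$, with $\mathsf a$ elliptic. By Meyers~\cite{Meyers}, for some $q_0>2$,
\[
\|h\|_{W^{1,q_0}(B_1)}\leq C\big(\|h\|_{L^2(B_2)}+\|E\|_{L^\infty(B_2)}\big).
\]
If $|E|\leq h$, Harnack's inequality $\sup_{B_1}h\leq C\inf_{B_1}h$ holds. Nonnegative supersolutions of $\div(\mathsf a\nabla h)=0$ satisfy the weak Harnack inequality $\|h\|_{L^2(B_1)}\leq C\inf_{B_{1/2}}h$. If $\mathsf a$ and $E$ are H\"older continuous, the interior $C^{1,\alpha}$ Schauder estimate holds. See~\cite[Chapter 8]{GT}.

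\item[(T3)] The critical points of a nonconstant $p$-harmonic function in a planar domain are isolated, and the gradient has negative index at each of them~\cite{Manfredi,IM}.

\item[(T4)] Let $\mathcal K$ be a nonempty closed bounded convex subset of a Banach space, and let $\mathcal T:[\tau_0,\tau_1]\times\mathcal K\to\mathcal K$ be continuous with relatively compact image. Then the set of $(\tau,k)$ with $\mathcal T(\tau,k)=k$ has a connected subset which meets both $\{\tau=\tau_0\}$ and $\{\tau=\tau_1\}$ (Browder~\cite{Browder}).
\end{enumerate}

\section{From the equation to a first-order system on a cylinder}\label{sec:system}

Write $z=(t,y)=t+iy$, let $e_1,e_2$ be the coordinate vectors, and let $J$ be the rotation by $\pi/2$. Set
\[
\xi(\theta)=(\cos\theta,\sin\theta),\qquad A(\theta)=\xi\otimes\xi+\frac1{p-1}J\xi\otimes J\xi,\qquad c_p=\frac p{2(p-1)}>\frac12 .
\]
Let $S,\theta$ be continuous $W^{1,2}_{\rm loc}$ functions. The field $e^S\xi(\theta)$ is locally a gradient $\nabla v$ exactly when $J\xi\cdot\nabla S=\xi\cdot\nabla\theta$. In that case $\Delta_pv=e^{(p-1)S}\big((p-1)\xi\cdot\nabla S+J\xi\cdot\nabla\theta\big)$. The two relations together are equivalent to
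\begin{equation}\label{eq:sys}
\nabla S=JA(\theta)\nabla\theta+q\,\xi,\qquad q=\frac{\Delta_pv}{(p-1)|\nabla v|^{p-1}} .
\end{equation}
Since $\div(\xi\otimes\xi)=(\xi\cdot\nabla\theta)J\xi+(J\xi\cdot\nabla\theta)\xi$, the system can also be written as
\begin{equation}\label{eq:sys2}
\nabla S=c_pJ\nabla\theta+\div\mathsf N+q\,\xi,\qquad \mathsf N=(1-c_p)\,\xi\otimes\xi .
\end{equation}

\subsubsection*{The plane wave}

The entry $A_{22}$ is $\pi$-periodic with mean $c_p$. Hence the solution of
\[
A_{22}(\theta_0)\,\theta_0'=-c_p,\qquad\theta_0(0)=0,
\]
is odd and satisfies $\theta_0(y+\pi)=\theta_0(y)-\pi$. Let $s_0=(1-c_p)\sin^2\theta_0$, so that $s_0'=A_{12}(\theta_0)\theta_0'$. Then $S=c_pt+s_0(y)$ and $\theta=\theta_0(y)$ solve \eqref{eq:sys} with $q=0$. Therefore
\begin{equation}\label{eq:W}
W(z)=c_p^{-1}e^{c_pt+s_0(y)}\cos\theta_0(y)
\end{equation}
is a smooth $p$-harmonic function, $2\pi$-periodic in $y$, without critical points. This is the well-known substitute for $e^t\cos y$; compare Wolff~\cite{Wolff}.

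\subsubsection*{Weights on a cylinder}

In Section~\ref{sec:proofs} an annulus will be mapped conformally onto
\[
Q=[-T,2n]\times(\R/2\pi n\Z),\qquad n\in\mathbb N\mbox{ large},\quad T\geq2n .
\]
The \emph{ends} of $Q$ are its subsets $\{t\leq-T+n\}$ and $\{t\geq n\}$. We put $\sigma(t)=\exp(-n+2c_p\min\{t,0\})$ and consider $v\in C^1(Q)$ with
\begin{equation}\label{eq:ends}
\|v\|_Q\leq1,\qquad \|v\|_{\{t\leq-T+n\}}\leq e^{-n}\sigma(-T).
\end{equation}
A \emph{weight} is a continuous function $\Psi$ on $\R^2$, $2\pi n$-periodic in $y$, such that $\Psi(0)\geq-n/4$ and
\begin{equation}\label{eq:weight}
|\Psi(z)-\Psi(z')-c_p(t-t')|\leq c_p+1+\tfrac1{100}|z-z'|\qquad\mbox{for all }z,z' .
\end{equation}

\begin{lemma}\label{lem:weights}
Let $n$ be large, let $v$ satisfy \eqref{eq:ends}, and let $\Psi$ be a weight.
\begin{enumerate}
\item[(a)] $\sigma\leq e^\Psi$, and $e^{\Psi(t',y)}\leq Ce^{\Psi(t,y)-(t-t')/3}$ for $t'\leq t$.
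\item[(b)] $|v|+|\nabla v|\leq e^{\Psi-n/10}$ in the ends.
\item[(c)] If $|\nabla v|\leq Ce^\Psi+\frac14|v|$ in $Q$, then $|v|+|\nabla v|\leq C'e^\Psi$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, $|\Psi-\Psi(0)-c_pt|\leq c_p+1+(|t|+\pi n)/100$. This gives $\sigma\leq e^\Psi$, and $\Psi\geq n/10$ for $t\geq n$; hence (b). The rest of (a) is immediate from \eqref{eq:weight}. For (c), apply Gronwall's inequality in $t$, starting from $t=-T$, and use (a) and (b).
\end{proof}

The next statement is the core of the paper. Its two cases are proved in Sections~\ref{sec:aut} and~\ref{sec:ineq}.

\begin{prop}\label{prop:key}
There is $\eps_0=\eps_0(p)>0$ with the following property. Let $0<\eps\leq\eps_0$, $n\geq1/\eps$, and let $v$ satisfy \eqref{eq:ends} and one of the conditions below.
\begin{enumerate}
\item[(A)] For a continuous $f$ and for $\kappa(t)=\kappa(0)e^{pt/n}>0$,
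\begin{gather}
\Delta_pv=\frac{p-2}n|\nabla v|^{p-2}v_t-\kappa(t)f(v)\qquad\mbox{in }Q,\label{eq:cyl}\\
\kappa(t)|f(s)|\leq\eps\,(|s|+\sigma(t))^{p-1}\qquad\mbox{for }s\in\R,\ -T\leq t\leq2n.\label{eq:small}
\end{gather}
\item[(B)] $|\Delta_pv|\leq\dfrac\eps{\log n}\,(|v|+|\nabla v|+\sigma)^{p-1}$ in $Q$.
\end{enumerate}
Then $|v|+|\nabla v|\leq Ce^\Psi$ in $Q$ for some weight $\Psi$ with $\Psi(0)=-n/4$.
\end{prop}

\section{Comparison with oscillating solutions}\label{sec:aut}

Assume (A), with $\eps$ small. Note that \eqref{eq:small} holds on $[-T-1,2n+1]$ with $C\eps$ in place of $\eps$. Let $F(s)=\int_0^sf$. On that interval we have, for every weight $\Psi$,
\begin{equation}\label{eq:Flip}
\kappa\,|F(s)-F(s')|\leq C\eps\,e^{(p-1)\Psi}|s-s'|\qquad\mbox{if }|s|,|s'|\leq Ce^\Psi .
\end{equation}
To a solution of \eqref{eq:cyl} we associate $P=|\nabla v|^p+\frac p{p-1}\kappa F(v)$. Where $\nabla v\neq0$ and $P>0$ we also set
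\[
\rho=\frac1p\log P,\qquad\gamma=\frac P{|\nabla v|^p}.
\]
When $P$ is differentiated with the help of \eqref{eq:sys} and \eqref{eq:cyl}, the terms containing $f(v)$ cancel:
\[
\nabla P-\frac pnPe_1=p|\nabla v|^p\Big[JA\nabla\theta+\frac1n\Big(\frac{p-2}{p-1}\cos\theta\ \xi-e_1\Big)\Big].
\]
The vector in round brackets equals $JAe_2$. Hence
\begin{equation}\label{eq:P}
\gamma\Big(\nabla\rho-\frac{e_1}n\Big)=JA(\theta)\Big(\nabla\theta+\frac{e_2}n\Big).
\end{equation}

We first construct the comparison functions $U$. Quantities attached to $U$ carry a bar.

\begin{lemma}[A continuum of solutions]\label{lem:barrier}
For every $\tau_1>0$ there is a family $\mathcal U$ of solutions of \eqref{eq:cyl} in $Q$, connected in $C^1(Q)$, with the following properties.
\begin{enumerate}
\item[(a)] Each $U\in\mathcal U$ is $2\pi$-periodic in $y$ and $\nabla U=e^{\bar S}\xi(\bar\theta)$, where $\bar S$ is a weight, and $\bar S$ and $\bar\theta+y$ are $2\pi$-periodic in $y$.
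\item[(b)] $\bar\rho,\bar\theta\in C^1(Q)$, and in $Q$
\[
|U|\leq Ce^{\bar S},\qquad|\bar\gamma-1|\leq C\eps,\qquad|\nabla\bar\rho|+|\nabla\bar\theta|\leq C,\qquad\bar\theta_y\leq-1/C .
\]
\item[(c)] $\bar S(0)$ takes both values $-n/4$ and $\tau_1$ on $\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a perturbation of the plane wave.} For $\bar\theta=\theta_0(y+k)$ and $\bar S=c_pt+s_0(y+k)+g$, the first equation in \eqref{eq:sys} becomes
\[
\nabla g=-J\mathsf B_0\nabla k+q\,\xi_0 ,
\]
where $\mathsf B_0=-\theta_0'A(\theta_0)-s_0'J$ and $\xi_0=\xi(\theta_0)$ are evaluated at $y+k$. The matrix $\mathsf B_0$ is elliptic.

Let $\mathcal K$ be the set of pairs $(k,q)$ of continuous functions on $\R^2$ which are $2\pi$-periodic in $y$, with $k$ odd and $q$ even in $y$, and with $|k|\leq1$, $|q|\leq\sqrt\eps$. We use the norm $\sup e^{-|t|}(|k|+|q|)$. Given $(k,q)\in\mathcal K$, freeze $\mathsf B_0$ and $\xi_0$ at $y+k$ and solve
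\[
\div(\mathsf B_0\nabla\hat k+qJ\xi_0)=0\quad\mbox{in }\R\times(0,\pi),\qquad\hat k=0\quad\mbox{for }y=0,\pi .
\]
By Poincar\'e's inequality in the strip, the bilinear form stays coercive when the test function is multiplied by $e^{-\delta|t-t_0|}$, with $\delta=\delta(p)$ small. The corresponding weighted space does not depend on $t_0$. The Lax--Milgram lemma gives a unique solution in it, and $\int e^{-\delta|t-t_0|}|\nabla\hat k|^2\leq C\eps$ for all $t_0$. By the parities of the coefficients, the odd periodic extension of $\hat k$ is a solution in $\R^2$. By (T2), its $W^{1,q_0}$ norm on every unit disk is at most $C\sqrt\eps$. In particular $|\hat k|\leq C\sqrt\eps\leq1$.

For $\tau\in[-n/4,\tau_1]$ define $g$ by $\nabla g=-J\mathsf B_0\nabla\hat k+q\xi_0$ and $g(0)=\tau$. It is even about $y=0$ and about $y=\pi$, hence periodic, and $|g(z)-g(z')|\leq C\sqrt\eps\,(1+|z-z'|)$. Put
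\begin{gather*}
\bar\theta=\theta_0(y+\hat k),\qquad\bar S=c_pt+s_0(y+\hat k)+g,\\
U(t,y)=\int_{-T-1}^te^{\bar S(t',0)}dt'+\int_0^y(e^{\bar S}\sin\bar\theta)(t,y')\,dy' .
\end{gather*}
Then $\bar S$ is a weight with $\bar S(0)=\tau$, the function $U$ is even and periodic in $y$, and $|U|\leq Ce^{\bar S}$ for $t\geq-T-1$. Finally, let $\hat q$ be the truncation at $\pm\sqrt\eps$ of
\begin{equation}\label{eq:qhat}
\frac1{p-1}\Big(\frac{p-2}n\cos\bar\theta-\kappa f(U)\,e^{(1-p)\bar S}\Big).
\end{equation}

\emph{Step 2: fixed points.} The functions $\hat k,\bar S,U$, and therefore $\hat q$, are locally bounded and equicontinuous as $(\tau,k,q)$ varies. So $(\tau,k,q)\mapsto(\hat k,\hat q)$ has relatively compact image in $\mathcal K$. It is continuous by the uniqueness of $\hat k$. By (T4) there is a connected set of fixed points joining $\tau=-n/4$ to $\tau=\tau_1$. Let $\mathcal U$ consist of the corresponding functions $U$.

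At a fixed point $(\bar S,\bar\theta,q)$ solves the first equation in \eqref{eq:sys}. Hence $e^{\bar S}\xi(\bar\theta)$ is a gradient, namely $\nabla U$, and $\Delta_pU=(p-1)q|\nabla U|^{p-1}$. For $-T-1\leq t\leq2n+1$ the quantity \eqref{eq:qhat} is $O(\eps)$, so the truncation is inactive and $U$ solves \eqref{eq:cyl} there.

\emph{Step 3: derivative bounds.} In the same region, \eqref{eq:Flip} and the H\"older continuity of $\bar S$ show that $\bar\gamma-1$ is $O(\eps)$ in a H\"older norm on unit disks. By \eqref{eq:P},
\[
\div\big(\bar\gamma^{-1}A(\bar\theta)(\nabla\bar\theta+e_2/n)\big)=0 .
\]
The Schauder estimate bounds $\nabla\bar\theta$ in a H\"older norm on $Q$. Since $|\bar\theta-\theta_0|\leq C\sqrt\eps$, interpolation shows that $\bar\theta_y$ is uniformly close to $\theta_0'$. The assertions on $\bar\rho$ follow from \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case (A)]
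We shall choose $L$ large, then $\mu>0$ small, then $\eps_0$. Constants written $C$ do not depend on these choices.

\emph{Step 1: the comparison functional.} The set
\[
\mathcal E=\big\{(z,\vartheta)\in Q\times(\R/2\pi\Z):\ \nabla v(z)=|\nabla v(z)|\,\xi(\vartheta)\big\}
\]
is compact and projects onto $Q$. Given $U\in\mathcal U$ and $(z,\vartheta)\in\mathcal E$, with $z=(t,y)$, let $z^*=(t,y^*)$ be the point where $\bar\theta(z^*)=\vartheta$ modulo $2\pi$. By Lemma~\ref{lem:barrier}, $y^*$ is unique modulo $2\pi$ and depends continuously on $(U,z,\vartheta)$. Moreover $\bar\rho(z^*)=\bar S(z)+O(1)$. Set
\[
\nu=\frac{U(z^*)-v(z)}{\bar P(z^*)^{1/p}},\qquad \mathcal I(U)=\max_{\mathcal E}\Big(\frac{P(z)}{\bar P(z^*)}+\mu|\nu|\Big).
\]
The functional $\mathcal I$ is continuous on $\mathcal U$. If $\mu$ is small and $\tau_1$ is large enough, depending on all the data, then $\mathcal I(U)<1$ whenever $\bar S(0)=\tau_1$.

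If $\mathcal I(U)\leq1$, then \eqref{eq:small} gives $|\nabla v|^p\leq Ce^{p\bar S}+C\eps(|v|+\sigma)^p$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:dom}
|v|+|\nabla v|\leq Ce^{\bar S}\qquad\mbox{in }Q .
\end{equation}
It is therefore enough to show that $\mathcal I$ never equals $1$. Then $\mathcal I<1$ on the connected set $\mathcal U$, and \eqref{eq:dom} for a member with $\bar S(0)=-n/4$ is the assertion.

\emph{Step 2: contact points.} Suppose that $\mathcal I(U)=1$. Let $Z\subset Q$ be the nonempty compact set of points $z$ at which the maximum is attained, and let $z_0\in Z$. By \eqref{eq:dom} and \eqref{eq:Flip},
\[
|\nu|\leq C,\qquad \big|P-|\nabla v|^p\big|\leq C\eps e^{p\bar S}.
\]
Thus $P(z_0)\geq(1-C\mu)\bar P(z_0^*)$ and $|\nabla v(z_0)|\geq e^{\bar S(z_0)}/C$. By Lemma~\ref{lem:weights}(b), $z_0$ does not lie in the ends.

Let $G$ be the open set of interior points of $Q$ at which $\nabla v\neq0$, $P>0$ and
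\[
h(z):=\bar\rho(z^*)-\rho(z)<1 .
\]
In $G$ we have $e^{-ph}+\mu|\nu|\leq1$, with equality at $z_0$. Hence
\begin{equation}\label{eq:contact}
\mu|\nu|\leq p\,h\quad\mbox{in }G,\qquad h(z_0)\leq2\mu|\nu(z_0)|\leq C\mu .
\end{equation}
Also $\gamma=1+O(\eps)$ in $G$. We have $\gamma^{-1}=1-\frac p{p-1}\kappa F(v)/P$, and $z,z^*$ have the same first coordinate. So \eqref{eq:Flip} and \eqref{eq:contact} give
\begin{equation}\label{eq:gamma}
|\gamma(z)-\bar\gamma(z^*)|\leq C\eps(|\nu|+h)\leq C\frac\eps\mu\,h\qquad\mbox{in }G .
\end{equation}

\emph{Step 3: Harnack's inequality for $h$.} Locally in $G$ the function $k=y^*-y$ lies in $W^{1,2}$, and its gradient is single-valued. With barred quantities evaluated at $z^*$,
\[
\nabla\theta=\nabla\bar\theta+\bar\theta_y\nabla k,\qquad\nabla\rho=\nabla\bar\rho+\bar\rho_y\nabla k-\nabla h .
\]
Subtract \eqref{eq:P} for $U$ at $z^*$ from \eqref{eq:P} for $v$ at $z$. The matrix $A$ is the same in both, and we obtain
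\begin{equation}\label{eq:hk}
\gamma\nabla h=J\mathsf B\nabla k+E,\qquad\mathsf B=-\bar\theta_yA-\gamma\bar\rho_yJ,\qquad E=(\gamma-\bar\gamma)\Big(\nabla\bar\rho-\frac{e_1}n\Big).
\end{equation}
The matrix $\mathsf B$ is elliptic, and hence so is $\mathsf a=J\mathsf B^{-1}J^{-1}$. Since $\div J\nabla k=0$,
\[
\div(\gamma\,\mathsf a\nabla h-\mathsf aE)=0\qquad\mbox{in }G .
\]
By \eqref{eq:gamma} we may choose $\eps_0$ so that $|\gamma-\bar\gamma|+|E|+|\mathsf aE|\leq h/(2L)$.

By \eqref{eq:dom}, \eqref{eq:cyl} and (T1), the function $e^{-\bar S(z)}v$ is bounded in $C^{1,\alpha}(B_1(z))$, uniformly for $z\in B_{5L}(z_0)$. Hence there is $r=r(p)\in(0,1)$ such that $B_{2r}(z)\subset G$ whenever such a point $z$ lies in $G$ and $h(z)\leq\frac12$. Harnack's inequality then gives $h\leq Ch(z)$ in $B_r(z)$. Start from $h(z_0)\leq C\mu$ and iterate along chains of disks. If $\mu$ is small in terms of $L$, we find $B_{4L}(z_0)\subset G$. We can now apply (T2) at scale $L$. Together with \eqref{eq:hk} it yields
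\begin{equation}\label{eq:harnack}
h\leq Ch(z_0)\quad\mbox{in }B_{2L}(z_0),\qquad\|\nabla k\|_{L^{q_0}(B_L(z_0))}\leq C_Lh(z_0),
\end{equation}
where the first constant does not depend on $L$, and $C_L$ depends only on $p$ and $L$.

\emph{Step 4: the contact set is open.} Let $\psi(z)=U(z^*)-v(z)$. Then
\[
\nabla\psi=\big(|\nabla U(z^*)|-|\nabla v(z)|\big)\xi+U_y(z^*)\nabla k,\qquad\frac{|\nabla v(z)|}{|\nabla U(z^*)|}=e^{-h}\Big(\frac{\bar\gamma}\gamma\Big)^{1/p}=1+O(h).
\]
Let $z_1=z_0-Le_1$. By \eqref{eq:harnack} and Morrey's inequality,
\[
|\psi(z_0)-\psi(z_1)|\leq C_Le^{\bar S(z_0)}h(z_0).
\]
By \eqref{eq:contact}, \eqref{eq:harnack} and Lemma~\ref{lem:weights}(a),
\[
|\psi(z_1)|\leq C\mu^{-1}e^{\bar S(z_1)}h(z_1)\leq C\mu^{-1}e^{-L/3}e^{\bar S(z_0)}h(z_0).
\]
The second part of \eqref{eq:contact} now gives
\[
h(z_0)\leq C\mu\,e^{-\bar S(z_0)}|\psi(z_0)|\leq\big(Ce^{-L/3}+C_L\mu\big)h(z_0).
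\]
Choose $L$, and then $\mu$, so that the last factor is less than $1$. Then $h(z_0)=0$. By \eqref{eq:harnack} and \eqref{eq:contact}, $h=\nu=0$ near $z_0$, so $Z$ is open in $Q$. It is also closed and nonempty, and it misses the ends. This contradicts the connectedness of $Q$.
\end{proof}

\section{A maximum principle for the differential inequality}\label{sec:ineq}

In case (B) there is no equation from which to build $U$. We subtract from $\log|\nabla v|$ a potential which accounts for the last two terms in \eqref{eq:sys2}, as in the similarity principle of Bers and Vekua. The following lemma controls the critical points.

\begin{lemma}\label{lem:pharm}
Let $V$ be a nonconstant $p$-harmonic function in $\R^2$, let $S_V=\log|\nabla V|$, and let $\mathsf N_V$ be the corresponding matrix in \eqref{eq:sys2}. Then $S_V\in L^2_{\rm loc}$ and
\begin{equation}\label{eq:riesz}
\Delta S_V\geq\div\div\mathsf N_V+2\pi c_p\sum_{\nabla V(z)=0}\delta_z .
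\end{equation}
If $K\geq1$, $S_V\leq K$ in $B_{16\ell}$ and $\sup_{B_\ell}S_V\geq-K$, then $\|S_V\|_{L^2(B_{8\ell})}\leq CK\ell$. If moreover $V$ has no critical point in $B_{4\ell}$, then $|S_V|\leq CK$ in $B_{2\ell}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, $\div(JA^{-1}J^{-1}\nabla S_V)=0$ away from the critical points. On a disk where $S_V\leq K$, the functions $K+1-\max\{S_V,-j\}$, $j\in\mathbb N$, are therefore positive supersolutions. The weak Harnack inequality gives the $L^2$ assertions as $j\to\infty$, and Harnack's inequality gives the last assertion.

The logarithmic Caccioppoli inequality gives $\nabla S_V/(K+1-S_V)\in L^2_{\rm loc}$. Hence $\nabla S_V$ and $\nabla\theta$ are locally integrable. By (T3) the critical points are isolated, so $S_V,\mathsf N_V\in W^{1,1}_{\rm loc}$ and \eqref{eq:sys2} holds in distributions on $\R^2$. Finally, $\div J\nabla\theta$ is a sum of Dirac masses at the critical points, each with coefficient $-2\pi$ times the index. So (T3) gives \eqref{eq:riesz}.
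\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case (B)]
\emph{Step 1: the weight.} Let $S,\xi,q,\mathsf N$ be attached to $v$ on $Q\cap\{\nabla v\neq0\}$. Put $S=-\infty$ at the critical points, and extend $\mathsf N$ by zero to the whole cylinder. Let $b=q\xi$ where $q$ is defined and $|q|\leq\sqrt\eps/\log n$, and let $b=0$ elsewhere.

The function $\Gamma(z)=\frac1{2\pi}\log|\sinh\frac z{2n}|$ is a fundamental solution of $\Delta$ on the cylinder. For $|y|\leq\pi n$ and $j=2,3$ it satisfies $|D^j\Gamma|\leq C|z|^{-j}e^{-|t|/2n}$. Let $\varphi$ be a standard mollifier supported in $B_\ell$, with $1\leq\ell\leq n$. Then
\[
\|D^2(\varphi*\Gamma)\|_{L^1}\leq C\log n,\qquad\|D^3(\varphi*\Gamma)\|_{L^1}\leq C/\ell .
\]
Hence $w=\varphi*\Gamma*(\div\div\mathsf N+\div b)$ satisfies $|\nabla w|\leq C/\ell+C\sqrt\eps$. We fix $\ell=\ell(p)$ so that this is at most $\frac1{100}$ for small $\eps$. Let
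\[
\Psi=\tau+c_pt+w-w(0),
\]
where $\tau\geq-n/4$ is the least number for which $|\nabla v|\leq e^\Psi$ in $Q$. This is a weight. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:domB}
|v|\leq Ce^\Psi,\qquad|\Delta_pv|\leq\frac{C\eps}{\log n}e^{(p-1)\Psi}\qquad\mbox{in }Q .
\end{equation}
If $\tau=-n/4$ we are done. Otherwise $S(z_1)=\Psi(z_1)$ at a point $z_1$ outside the ends, and we shall reach a contradiction. For $D\geq1$ define
\[
Y=\varphi*\max\{S,\Psi-D\}-\Psi
\]
at the points of $Q$ whose distance from $\partial Q$ is at least $\ell$.

\emph{Step 2: the gradient is not small near a maximum point.} We claim that $D$ and $\eps_0$ can be chosen so that every maximum point $z_0$ of $Y$ satisfies
\begin{equation}\label{eq:claim}
\operatorname{dist}(z_0,\partial Q)\geq n-\ell,\qquad S>\Psi-D\quad\mbox{in }B_{2\ell}(z_0).
\end{equation}
In this step constants do not depend on $D$. Fix $D$, and take any sequence of such configurations with $\eps\to0$, together with base points at distance at least $n-\ell$ from $\partial Q$. Move the base point to $0$, divide $v$ by the value of $e^\Psi$ there, and subtract from $\Psi$ its value there. By \eqref{eq:domB} and (T1), along a subsequence $v\to V$ in $C^1_{\rm loc}(\R^2)$, with $V$ $p$-harmonic. Also $\Psi\to\Psi_\infty$ and $Y\to Y_\infty$ locally uniformly, where
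\[
S_V\leq\Psi_\infty,\qquad|\Psi_\infty(z)|\leq C|z|,\qquad Y_\infty=\varphi*\max\{S_V,\Psi_\infty-D\}-\Psi_\infty .
\]

First take $z_1$ as base point. Then $S_V(0)=0$, and Lemma~\ref{lem:pharm} gives $Y_\infty(0)\geq-C$. Hence $\max Y\geq-C$ for all small $\eps$. On the other hand, $Y(z)\leq C-D$ if $B_\ell(z)$ lies in an end and $n\geq10D$. For $D$ large this proves the first part of \eqref{eq:claim}.

Now take $z_0$ as base point. Then $Y_\infty$ is maximal at $0$ and $Y_\infty(0)\geq-C$. For $D$ large this forces $\sup_{B_\ell}S_V\geq-C$. So $V$ is nonconstant and $\|S_V\|_{L^2(B_{8\ell})}\leq C$. Since $(\Psi_\infty-S_V-D)^+\leq(\Psi_\infty-S_V)^2/D$, the function $X=\varphi*S_V-\Psi_\infty$ satisfies $|X-Y_\infty|\leq C/D$ in $B_{7\ell}$. Therefore
\begin{equation}\label{eq:almostmax}
X\leq X(0)+C/D\qquad\mbox{in }B_{7\ell}.
\end{equation}
Along the sequence $b\to0$ uniformly, and $\mathsf N\to\mathsf N_V$ boundedly almost everywhere. Hence $\Delta\Psi_\infty=\varphi*\div\div\mathsf N_V$, and $X$ is subharmonic by \eqref{eq:riesz}. If $V$ had a critical point in $B_{4\ell}$, then $\Delta X$ would have mass at least $2\pi c_p$ in $B_{5\ell}$. By Jensen's formula, the mean of $X$ on $\partial B_{6\ell}$ would be at least $X(0)+c_p\log\frac65$. This contradicts \eqref{eq:almostmax} for $D$ large.

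So $V$ has no critical point in $B_{4\ell}$. By Lemma~\ref{lem:pharm}, $S_V\geq-C\geq\Psi_\infty-D+1$ in $\overline{B_{2\ell}}$ if $D$ is large. All the conditions imposed on $D$ depend only on $p$, and the sequence was arbitrary. This proves \eqref{eq:claim}.

\emph{Step 3: conclusion.} By \eqref{eq:domB} and \eqref{eq:claim}, $|q|\leq Ce^{(p-1)D}\eps/\log n$ in $B_{2\ell}(z_0)$. So $b=q\xi$ there if $\eps$ is small, and \eqref{eq:sys2} gives $\Delta S=\div\div\mathsf N+\div b$ in that disk. Thus $Y=\varphi*S-\Psi$ is harmonic in $B_\ell(z_0)$, and hence constant there. The set of maximum points of $Y$ is therefore open and closed. This is incompatible with the first part of \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem A and of Theorem B(i), (ii)}\label{sec:proofs}

The assertions to be proved concern small neighbourhoods of points where $u$ and $\nabla u$ vanish. After localizing, dilating, and making $f$ constant on each side of $[-1,1]$, we may assume one of the following:
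\begin{enumerate}
\item[(A$'$)] $u$ solves \eqref{eq:f} and $|f(s)|\leq\beta(|s|)$ for all $s$; we then set $\omega(m)=M(e^{-m})^{1/p}$.
\item[(B$'$)] $|\Delta_pu|\leq\beta(|u|)+|\nabla u|^{p-1}$; we then set $\omega(m)=\big(M(e^{-m})\log m\big)^{1/p}$.
\end{enumerate}
The function $\omega$ is nondecreasing for $m>1$. Conditions \eqref{V} and \eqref{Vs} both read $\int^\infty dm/\omega(m)=\infty$.

\begin{prop}[Three disks]\label{prop:three}
There are $K>2$, $m_0>1$ and $\eta>0$, depending only on $p$, with the following property. Let $m\geq m_0$, $1/m\leq R\leq1$ and $\Lambda\geq1$ satisfy
\begin{equation}\label{eq:radius}
R\,e^{-\lambda}\,\omega(K\lambda m)\leq\eta\,m\qquad\mbox{for }1\leq\lambda\leq\Lambda .
\end{equation}
Let $u$ satisfy (A$'$) or (B$'$) in $B_{9R}$, with $\|u\|_{B_{9R}}\leq1$. Then
\[
\|u\|_{B_{Re^{-\Lambda}}}\leq e^{-K\Lambda m}\quad\Longrightarrow\quad\|u\|_{B_R}<e^{-m}.
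\]
\end{prop}

\begin{proof}
Take $n=\lceil10m\rceil$, $T=(\Lambda+1)n$, $K=11(2+4c_p)$ and $v(z)=u(Re^{z/n})$. Then \eqref{eq:ends} holds. With $\kappa(t)=(Re^{t/n}/n)^p$, the conformal change of variables gives
\[
\Delta_pv=\frac{p-2}n|\nabla v|^{p-2}v_t+\kappa(t)\,(\Delta_pu)(Re^{z/n}).
\]
By the definition of a gauge, $\beta(s)\leq\beta(s+\sigma)\leq M(\sigma)(s+\sigma)^{p-1}$.

Given $t\in[-T,2n]$, let $\lambda$ be the point of $[1,\Lambda]$ closest to $-t/n$. Then $e^{t/n}\leq e^{3-\lambda}$ and $\sigma(t)\geq e^{-K\lambda m}$. By \eqref{eq:radius}, $\kappa(t)M(\sigma(t))$ is at most $(3\eta)^p$ in case (A$'$), and at most $(3\eta)^p/\log n$ in case (B$'$). In the latter case the gradient terms contribute at most $Cn^{-1}|\nabla v|^{p-1}$ to $|\Delta_pv|$. So Proposition~\ref{prop:key} applies with $\eps=\eps_0$, if $\eta$ is small and $m_0$ is large.

The weight it provides satisfies $\Psi\leq-n/5+t/3$ for $t\leq0$. At the corresponding points,
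\[
|u|+|\nabla u|\leq C\frac nRe^{\Psi-t/n}\leq Cm^2e^{-2m}<e^{-m}.
\]
The rest of $B_R$ is covered by the hypothesis.
\end{proof}

The Corollary follows on taking $M\equiv1+|\lambda|$, $R=1$, $\Lambda=\log(1/r)$, and $m$ a large multiple of $1+d+|\lambda|^{1/p}$.

\begin{proof}[Proof of part (i) of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $u$ and $\nabla u$ vanish at $x_0$, which we take as the origin. Let $r_*\leq1$ be such that $B_{10r_*}\subset\Omega$ and $\|u\|_{B_{10r_*}}\leq1$, and suppose that $u\not\equiv0$ in $B_{r_*}$. For large $j$ set
\[
m_j=K^j,\qquad\delta_j=\frac{\eta\,m_j}{\omega(m_{j+1})},\qquad r_j=\max\{r:\ \|u\|_{B_r}\leq e^{-m_j}\}\in(0,r_*).
\]
Since $\int_{m_{j+1}}^{m_{j+2}}dm/\omega\leq K^2\delta_j/\eta$, we have $\sum\delta_j=\infty$.

Let $R_j=\min\{\delta_j,r_{j+1}\}$. If $R_j\geq1/m_j$, apply Proposition~\ref{prop:three} with $m=m_j$, $R=R_j$ and $\Lambda=1$, at every centre in $B_{r_{j+1}-R_j/e}$. We obtain
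\begin{equation}\label{eq:step}
r_j\geq r_{j+1}+\tfrac12R_j\qquad\mbox{whenever }R_j\geq1/m_j .
\end{equation}
As $r_j$ is nonincreasing and $\sum1/m_j<\infty$, it follows that
\begin{equation}\label{eq:sum}
\sum_j\min\{\delta_j,r_{j+1}\}<\infty .
\end{equation}
Because $\sum\delta_j=\infty$, this forces $r_j\to0$. So $u$ does not vanish identically near $x_0$.

Consequently, if $u$ vanishes near a point $x_0$, it vanishes in $B_{r_*}(x_0)$ for every $r_*\leq1$ with $B_{10r_*}(x_0)\subset\Omega$ and $\|u\|_{B_{10r_*}(x_0)}\leq1$. Near any point of $\Omega$ in the closure of the interior of the zero set, such an $r_*$ can be chosen uniformly. That interior is therefore closed in $\Omega$, and (i) follows.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorems~\ref{thm:A} and~\ref{thm:B}]
Constants may now depend on $\beta$ and $u$. Assume first that $u$ and $\nabla u$ vanish at $x_0=0$. By (i), the notation and conclusions of the previous proof apply.

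\emph{Step 1: a good scale.} By \eqref{eq:regular} there is $a\geq1$ such that, for large $m$ and $j$,
\[
\omega(m)\leq m(\log m)^a,\qquad\delta_j\leq C\delta_{j'}\quad\mbox{for }j\leq j'\leq4j .
\]
We claim that $r_j\leq j^{-a-1}$ for infinitely many $j$. Suppose not, and call $j$ exceptional if $r_{j+1}<\delta_j$. For large exceptional $j$, \eqref{eq:step} gives $r_j\geq\frac32r_{j+1}$. Hence there are only $O(\log I)$ exceptional indices below $4I$. For large $I$, at least half of the indices in $[2I,4I)$ are then not exceptional, and
\[
\sum_{I\leq j<2I}\delta_j\leq C\sum_{2I\leq j<4I}\min\{\delta_j,r_{j+1}\}.
\]
Summing over powers of two and using \eqref{eq:sum}, we get $\sum\delta_j<\infty$, which is false.

\emph{Step 2: all smaller scales.} Fix a large $j$ as in the claim, and put $m=m_j$ and $R=j^{-a-1}$. Then $\|u\|_{B_R}\geq e^{-m}$. For every $\lambda\geq1$,
\[
Re^{-\lambda}\omega(K\lambda m)\leq CRj^am\leq\eta m .
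\]
So Proposition~\ref{prop:three} applies with every $\Lambda\geq1$, and gives $\|u\|_{B_r}\geq(r/R)^{Km}$ for $r\leq R/e$.

\emph{Step 3: the integral bound.} We have shown that, for some $d_0\geq1$ and all small $r$, there is a point of $B_{r/2}(x_0)$ where $|u|+|\nabla u|\geq s:=r^{d_0}$. The same is trivially true if $u$ or $\nabla u$ is nonzero at $x_0$. By (T1), on the disk of radius $\varrho=cs^{1/\alpha}\leq r/2$ about that point, either $|u|\geq s/4$ or a fixed directional derivative is at least $s/4$. In both cases $\int_{B_r(x_0)}|u|^p\geq cs^p\varrho^{p+2}$. This is \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Let $\beta_1(s)=\frac p{p-1}\int_0^s\beta\geq\frac s2\beta(\frac s2)$. Then $\beta_1^{-1/p}$ is integrable at $0$, and not at infinity. Define $u$ by $x_1=\int_0^u\beta_1^{-1/p}$ for $x_1>0$, and by $u=0$ for $x_1\leq0$. Then $u\in C^1(\R^2)$ and $\Delta_pu=\beta(u)$.
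\end{proof}

\section{A compactly supported solution: proof of Theorem B(iii)}

We compose the plane wave \eqref{eq:W} with an almost conformal map whose angular frequency increases from one annulus to the next. This general scheme goes back to Meshkov~\cite{Meshkov}. For $p=2$, real solutions whose potential is smaller than the square of the frequency by a logarithmic factor were constructed in~\cite{KX}. We need two lemmas.

\begin{lemma}[Filling a disk]\label{lem:fill}
A smooth function without critical points near a circle agrees, near that circle, with a smooth function $V$ on the enclosed disk such that: $V$ has finitely many critical points, $V\neq0$ at each of them, and $|\nabla V|^{p-2}|D^2V|$ is bounded on their complement.
\end{lemma}

\begin{proof}
Take a Morse extension for which $0$ is a regular value. In a small Morse chart it is a nonzero constant plus $\mathcal Q(\zeta)=\pm\zeta_1^2\pm\zeta_2^2$. Replace $\mathcal Q$ by $g(|\zeta|)\mathcal Q$, where $g$ is smooth and nondecreasing, $g(r)=r^{2l}$ near $0$, and $g=1$ near the edge of the chart. Polar coordinates show that no critical point is created. Near $\zeta=0$ we have $|\nabla V|^{p-2}|D^2V|\leq C|\zeta|^{(2l+1)(p-1)-1}$, which is bounded for a large integer $l$.
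\end{proof}

These properties are preserved under smooth changes of variable. They imply that $|\nabla V|^{p-2}\nabla V$ is Lipschitz, so that $\Delta_pV$ is bounded.

In the next lemma $a>0$ is a smooth amplitude on an open set, $\lambda>0$ is a local frequency, and $\epsilon\in(0,1]$ is a local error. For a function $v$ we write $v_x(\zeta)=v(x+\zeta/\lambda(x))/a(x)$.

\begin{lemma}[Correction along the nodal set]\label{lem:nodal}
Let $v$ be smooth. Suppose that for some $c>0$ the following hold on $B_c$, uniformly in $x$:
\begin{enumerate}
\item[(1)] $v_x$ and $\log a_x$ are defined and bounded in every $C^l$;
\item[(2)] $|\Delta_pv_x|\leq C\epsilon(x)$;
\item[(3)] on $\{|v_x|<c\}$ we have $|\nabla v_x|\geq c$, and $\Delta_pv_x$ is $O(\epsilon(x))$ in every $C^l$.
\end{enumerate}
Then there is a smooth $u$ with $\frac12|v|\leq|u|\leq2|v|$ such that the functions $u_x$ are uniformly bounded in every $C^l$ on a fixed disk, and $|\Delta_pu|\leq C\epsilon(x)\lambda(x)^p|u|^{p-1}$ near each $x$.
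\end{lemma}

\begin{proof}
Here $O(\epsilon)$ denotes functions whose derivatives of each order are bounded by a constant times $\epsilon(x)$. Suppose that (1)--(3) hold, and that $\Delta_pv_x=v_x^j\,O(\epsilon)$ on $\{|v_x|<c\}$. This is the case for $j=0$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set
\[
\tilde v=v-\psi,\qquad\psi=\chi\Big(\frac v{\delta a}\Big)\frac{v^2\,\Delta_pv}{(j+1)(j+2)(p-1)|\nabla v|^p}.
\]
This formula commutes with the rescaling, so we compute in the rescaled variables and omit the index $x$. For small $\delta$ the function $\psi$ is smooth and supported in $\{|v|<c/2\}$. It satisfies $\psi=v^{j+2}O(\epsilon)$, and also $|\psi/v|+|\nabla\psi|\leq C\delta$ with $C$ independent of $\delta$. We fix $\delta$ so that $\tilde v/v$ is close to $1$ and $|\nabla\psi|\leq c/2$.

On $\{|v|<c\}$ write $\Delta_pv=\mathsf a(\nabla v):D^2v$. Here $\mathsf a$ is smooth away from $0$, and $\mathsf a(\zeta)\zeta\cdot\zeta=(p-1)|\zeta|^p$. Then
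\[
\Delta_p\tilde v=\big(\Delta_pv-\mathsf a(\nabla v):D^2\psi\big)+\big(\mathsf a(\nabla\tilde v)-\mathsf a(\nabla v)\big):D^2\tilde v=O(\epsilon).
\]
The second term is $v^{j+1}O(\epsilon)$, because $\nabla\psi$ is. Where $\chi=1$ so is the first, since the terms of order $v^j$ cancel by the choice of $\psi$. Thus $\tilde v$ satisfies the same hypotheses with $j+1$ in place of $j$ and a smaller $c$. Stop when $j\geq p-1$, and use (2) where $|v_x|\geq c$.
\end{proof}

We shall check (1)--(3) for
\[
v=W(\Phi),\qquad a=e^{c_p\operatorname{Re}\Phi},
\]
where $\Phi$ takes values in $\mathcal C=\mathbb C/2\pi i\Z$. Since $W$ is smooth and $p$-harmonic, without critical points, it suffices that in the variable $\zeta$
\begin{equation}\label{eq:wkb}
\Phi\mbox{ differs from a rigid motion by }O(\epsilon)\mbox{ in every }C^l,\qquad|(D\Phi)^{-1}|\leq C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
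\emph{Step 1: raising the frequency by one.} Fix a smooth map $G:\mathcal C\setminus\{0\}\to\mathcal C$ with
\[
G(w)=0\ \mbox{ for }\operatorname{Re}w\leq-\tfrac12,\qquad G(w)=-w\ \mbox{ for }\operatorname{Re}w\geq\tfrac12,\qquad G(w)=-\log w\ \mbox{ for }|w|\leq\tfrac14 .
\]
It exists because these data have the same winding numbers as $-\log(1-e^w)$. Here $|w|$ is the distance to $0$ in $\mathcal C$. Fix also a smooth nondecreasing $\chi_1$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. For a large integer $n$ set
\[
k_0=\frac n{\log n},\qquad k(r)=k_0+(n-k_0)\,\chi_1\Big(\frac{\log r}{\log n}\Big),\qquad\Phi_n(w)=G(w)-k(|w|)\,w .
\]
Since $k(r)=n$ for $r\geq n^{-1/4}$, this is a smooth map from $\mathcal C\setminus\{0\}$ to $\mathcal C$. It equals $-nw$ for $\operatorname{Re}w\leq-\frac12$, and $-(n+1)w$ for $\operatorname{Re}w\geq\frac12$.

We have $k'\geq0$ and $r^l|k^{(l)}(r)|\leq C_lk_0$ for $l\geq1$. For $|w|\geq2/k_0$ it follows that
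\[
D\Phi_n=-kI-\frac{k'}{|w|}\,w\otimes w+DG,\qquad|DG|\leq\frac{k_0}2,\qquad|D^l\Phi_n|\leq C_lk_0^l\quad(l\geq2).
\]
Hence $|D\Phi_n+kI|\leq Ck_0$ and $|(D\Phi_n)^{-1}|\leq2/k$. So \eqref{eq:wkb} holds in this region with frequency $k$ and error $\epsilon=k_0/k$.

For $|w|\leq5/k_0$ we have $k=k_0$. With $\zeta=k_0w$,
\[
W(\Phi_n)=k_0^{c_p}\,W(-\log\zeta-\zeta).
\]
The last factor does not depend on $n$, and has no critical point for $|\zeta|\geq2$. In $|\zeta|<3$ we replace it by a fixed function given by Lemma~\ref{lem:fill}. We replace its amplitude there by a fixed smooth positive extension. After this change, (1)--(3) hold on all of $\mathcal C$, uniformly in $n$, and
\begin{equation}\label{eq:cost}
\epsilon\,k^p\leq n^p/\log n .
\end{equation}
On $\{|\operatorname{Re}w|\leq1\}$ the amplitude is at most $e^{Cn}$ times its value at $\operatorname{Re}w=-1$. It is smaller at $\operatorname{Re}w=1$ than at $\operatorname{Re}w=-1$.

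\emph{Step 2: the sequence of annuli.} Let $\omega$ be as in (B$'$) and let $\tilde\omega(m)=\min\{\omega(m),m^2\}$. Since \eqref{Vs} fails, $\int^\infty dm/\tilde\omega<\infty$. For large $j$ define $m_j$ by $\tilde\omega(m_j)=2^j$. Then $\sum(m_{j+1}-m_j)2^{-j}<\infty$. Hence, for $j\geq j_0$ with $j_0$ large,
\begin{equation}\label{eq:levels}
\sum_jm_j2^{-j}<\infty,\qquad2^{j/2}\leq m_j\leq2^j,\qquad M(e^{-m_j})\geq2^{jp}/j .
\end{equation}

We define $v$ on consecutive annuli $\mathcal A_j=\{\varrho_j\leq|x|\leq\varrho_{j+1}\}$, $j\geq j_0$, with $\varrho_{j_0}=1$ and $x\in\mathbb C$. Near $|x|=\varrho_j$ the map $\Phi$ will be $-2^j\log x$ plus a real constant, with $a\leq e^{-2m_j}$ on that circle. For $j=j_0$ we choose the constant accordingly.

Let $n_j=2^{\lfloor j/8\rfloor}$ and $l_j=2^j/n_j$. For $n=n_j,\dots,2n_j-1$ in turn, attach an annulus $\{|\operatorname{Re}w|\leq1\}$, where $w=l_j\log(x/r)$ for the appropriate $r>0$. On it use the function of Step 1, multiplied by the positive constant which matches it with the previous piece. These annuli raise the angular frequency from $2^j$ to $2^{j+1}$. Their total width in $\log|x|$ is $2n_j/l_j\leq2^{1-3j/4}$. Complete $\mathcal A_j$ with an annulus of logarithmic width $4m_{j+1}2^{-j-1}$, on which $\Phi$ is $-2^{j+1}\log x$ plus a constant.

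Since $Cn_j\leq m_j$, we have $a\leq e^{-m_j}$ on $\mathcal A_j$. Since $c_p>\frac12$, we have $a\leq e^{-2m_{j+1}}$ on its outer circle, so the induction continues. By \eqref{eq:levels}, the radii $\varrho_j$ increase to a finite limit $\varrho_\infty$. Finally we fill the unit disk by Lemma~\ref{lem:fill}, and extend $a$ to it as a smooth positive function.

\emph{Step 3: conclusion.} On the annuli coming from Step 1, take $\lambda=l_jk/|x|$ and $\epsilon=k_0/k$. In rescaled variables the map $x\mapsto w$ differs from a rigid motion by $O(1/k)=O(\epsilon)$, so (1)--(3) persist. On the last annulus of $\mathcal A_j$ take $\lambda=2^{j+1}/|x|$ and $\epsilon=2^{-j}$. On the unit disk take $\lambda=2^{j_0}$ and $\epsilon=1$. Lemma~\ref{lem:nodal} now gives a smooth $u\not\equiv0$ in $B_{\varrho_\infty}$. After multiplying it by a small constant we have $|u|\leq a$. By \eqref{eq:cost} and \eqref{eq:levels},
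\[
|\Delta_pu|\leq C\frac{2^{jp}}j|u|^{p-1}\leq CM(e^{-m_j})|u|^{p-1}\leq C\beta(|u|)\qquad\mbox{in }\mathcal A_j .
\]
In the unit disk, $|\Delta_pu|\leq C|u|^{p-1}\leq C\beta(|u|)$.

Moreover $|D^lu|\leq C_l2^{jl}e^{-m_j}$ in $\mathcal A_j$, and this tends to $0$ as $j\to\infty$ for each $l$. So the extension of $u$ by zero lies in $C_c^\infty(\R^2)$. The field $|\nabla u|^{p-2}\nabla u$ is continuous and vanishes on $|x|=\varrho_\infty$, so its divergence has no singular part on that circle. Thus $|\Delta_pu|\leq C\beta(|u|)$ in $\R^2$, and a dilation removes the constant.
\end{proof}

\end{document}
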